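\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A short proof of the uniform estimates]{A short proof of the uniform estimates for bilinear Hilbert transforms and maximal functions along polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the uniform $L^r$ estimates of Li and Xiao for the bilinear Hilbert transform and maximal function along a polynomial curve, in the whole range $r>\frac{d-1}{d}$. Curvature is exploited by one integration by parts, with no stationary phase and no time-frequency analysis.
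\end{abstract}

\maketitle

\section{Introduction}

Consider a real polynomial $P(t)=c_2t^2+\dots+c_dt^d$ of degree $d\ge2$. For Schwartz functions $f,g$ on $\R$, put
\begin{align*}
H_P(f,g)(x)&=\mathrm{p.v.}\int_\R f(x-t)g(x-P(t))\,\frac{dt}{t},\\
M_P(f,g)(x)&=\sup_{\delta>0}\frac1{2\delta}\int_{-\delta}^{\delta}|f(x-t)g(x-P(t))|\,dt .
\end{align*}
The exponents $p,q,r$ are always related by $\frac1r=\frac1p+\frac1q$.

The first bound for $H_P$, from $L^2\times L^2$ to $L^1$ for monomials, is due to Li \cite{Li13}. Lie \cite{Lie15,Lie18} treated non-flat curves for $r\ge1$. Our purpose is to give a simple proof of the following two theorems of Li and Xiao \cite{LX}, who also showed that the threshold $\frac{d-1}d$ cannot be lowered.

\begin{theorem}\label{thmH}
If $1<p,q<\infty$ and $r>\frac{d-1}{d}$, then
$$\|H_P(f,g)\|_r\le C\|f\|_p\|g\|_q,$$
where $C$ depends only on $d,p,q$.
\end{theorem}

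\begin{theorem}\label{thmM}
The same estimate holds for $M_P$ if $1<p,q\le\infty$ and $r>\frac{d-1}d$.
\end{theorem}

The proof in \cite{LX} has three difficult parts. A decay estimate in $L^2\times L^2\to L^1$ is obtained from stationary phase, $TT^*$ and $\sigma$-uniformity, with different arguments in two ranges of scales. The passage to $r<1$ uses exceptional sets, trees and BMO bounds. The low frequencies are referred to the paraproduct theory of \cite{Li08}.

Decay estimates of this kind go back to Bourgain \cite{Bou} and now have several other proofs. These rest on sublevel set estimates \cite{Chr,CDR}, on degree lowering \cite{DuRo,KMPWW}, or on a sparse--uniform dichotomy \cite[\S11]{GL}, \cite{HsL}. Most of those papers prove more general inequalities than the one needed here. In recent work on multilinear analogues, the scales are summed by means of shifted maximal functions and exceptional sets \cite{HuL}, or translated paraproducts \cite{GLZ}.

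We replace the three parts as follows.

\begin{enumerate}
\item For the decay estimate, we apply the Cauchy--Schwarz inequality twice, which leaves four copies of $g$. We then integrate by parts once, along a vector field that keeps three of the copies constant (Lemma \ref{smooth}). One argument covers both ranges of scales, and there is no oscillatory integral and no dichotomy.
\item For the passage to other exponents, we use the positivity of the averages through two pointwise inequalities (Lemma \ref{vector}). Nothing is lost in the frequency parameters, so shifted operators and exceptional sets are not needed.
\item We subtract from each average the product of its two marginals. This leaves one type of paraproduct, which is estimated directly (Lemma \ref{para}).
\end{enumerate}
The only results quoted are the classical inequalities in Section \ref{tools}.

Several ideas are borrowed. The selection of scales and the level set argument of Section \ref{single} are condensed from \cite{LX}; the $L^{1/2}$ localization used there goes back to \cite{KS,GK}. The four-point configuration in Lemma \ref{smooth} is familiar from work on expanding polynomials \cite{Tao,RZ}. Its nondegeneracy expresses the curvature of a three-web, whose role in trilinear estimates is known from \cite{JMR,Chr}. The bootstrap in Section \ref{sum} is a bilinear form of the method of Nagel--Stein--Wainger \cite{NSW} and Duoandikoetxea--Rubio de Francia \cite{DR}; see \cite{BF,Gao} for versions adapted to multilinear lacunary maximal functions. Section \ref{Ppara} uses Bony's decomposition \cite{Bony}. We have not seen elsewhere the proof of Lemma \ref{smooth}, or the reduction of both theorems to the covariance estimate in Theorem \ref{cov}.

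We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, the exponents, and the parameter $K$ introduced below.

\section{Structure of the proof}

\subsection{Classical tools}\label{tools}
Let $M$ be the Hardy--Littlewood maximal operator. Fix a smooth function $\theta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $S_k$ be the operator with Fourier multiplier $\theta(2^{-k}\xi)$, and let $\Delta_k=S_k-S_{k-1}$. The multiplier of $\Delta_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. Multiplying it by $(2\pi i2^{-k}\xi)^{\pm1}$ defines operators $\Delta_k^\pm$. Thus $\Delta_kf$ has derivative $2^k\Delta_k^+f$ and primitive $2^{-k}\Delta_k^-f$.

\smallskip
(A) For $1<p<\infty$, the operator $M$ is bounded on $L^p(\ell^2)$ \cite{FS}. Also $\|(\Delta_kf)_k\|_{L^p(\ell^2)}\lesssim\|f\|_p$, and likewise for $\Delta_k^\pm$ (Littlewood--Paley).

\smallskip
(B) Let $0<r<\infty$. For finitely many Schwartz functions $F_k$ with $\widehat F_k$ supported in $2^{k-2}\le|\xi|\le2^{k+2}$, one has $\|\sum_kF_k\|_r\lesssim\|(F_k)_k\|_{L^r(\ell^2)}$. For $r\le1$ this is part of the Littlewood--Paley theory of $H^r$; see \cite[\S\S1.6, 5.2]{Tr}.

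\smallskip
(C) Let $\|T\|_{p,q}$ denote the norm of $T:L^p\times L^q\to L^r$. If $T$ is bilinear, then $\log\|T\|_{p,q}$ is a convex function of $(\frac1p,\frac1q)\in[0,1]^2$. This is the bilinear Riesz--Thorin theorem; see \cite{GM} for $r<1$. It also applies to a finite sum $T=\sum_j|T_j|$ with $T_j$ bilinear, as one sees by considering $\sum_je_j(x)T_j$ with $|e_j(x)|=1$.

\smallskip
Series in $L^r$ are summed using the subadditivity of $\|\cdot\|_r^{\min(r,1)}$.

\subsection{Exceptional and regular scales}
Choose a smooth $\rho\ge0$ supported in $[\frac12,2]$ with $\sum_{j\in\Z}2^j\rho(2^jt)=(t\log2)^{-1}$ for $t>0$. Then $\int\rho=1$. Define
$$A_j^\pm(f,g)(x)=\int f(x\mp2^{-j}t)\,g\big(x-P(\pm2^{-j}t)\big)\rho(t)\,dt .$$
Pointwise, we have
\begin{equation}\label{split}
H_P=\log2\sum_{j\in\Z}(A_j^+-A_j^-),\qquad M_P(f,g)\lesssim\sup_{j,\pm}A_j^\pm(|f|,|g|).
\end{equation}
The restriction on $r$ comes only from the following estimate for one scale.

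\begin{theorem}\label{one}
If $1\le p,q\le\infty$ and $r>\frac{d-1}d$, then $\|A_j^\pm\|_{p,q}\lesssim1$ for every $j$.
\end{theorem}

Set $w_1(j)=2^{-j}$ and $w_k(j)=|c_k|2^{-jk}$ for $2\le k\le d$. Let $\eta=\eta(d)\in(0,1)$ be small. Call $j$ \emph{exceptional} if $\eta<w_k(j)/w_l(j)<1/\eta$ for some $k\ne l$ with $w_k,w_l\neq0$. Each such quotient is a geometric progression in $j$ with ratio $2^{l-k}$. Hence there are at most $d^2(1+2\log_2\frac1\eta)$ exceptional integers.

For every other $j$ there is a unique $l\ge2$ with $w_k\le\eta w_l$ for all $k\ne1,l$. We put $j$ in the class $J_l'$ if $w_l\le\eta w_1$, and in the class $J_l''$ if $w_1\le\eta w_l$. On each of these $2(d-1)$ classes the averages take the following form.

\begin{definition}
Let $K\ge1$. A pair $(\gamma,\varrho)$ is \emph{admissible} if $\gamma$ is a smooth real function on a closed interval $I\subset[-K,K]$, the function $\varrho\in C^\infty(\R)$ is a probability density supported in $I$, and
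$$\|\gamma\|_{C^3(I)}\le K,\quad\|\varrho\|_{C^1}\le K,\quad\inf_I\gamma'\ge\frac1K,\quad\inf_I|(\log\gamma')''|\ge\frac1K .$$
Fix $\epsilon_0=\epsilon_0(K)\in(0,1)$ so small that, for all such $\gamma$ and all $|\epsilon|\le\epsilon_0$,
\begin{equation}\label{kappa}
|\epsilon\gamma'|\le\frac13\quad\text{and}\quad|(\log\kappa)''|\ge\frac1{2K},\qquad\text{where }\kappa=\frac{\gamma'}{1-\epsilon\gamma'} .
\end{equation}
A \emph{regular average} is an operator
\begin{equation}\label{model}
A(f,g)(x)=\int f(x-at)\,g(x-b\gamma(t))\,\varrho(t)\,dt
\end{equation}
with $(\gamma,\varrho)$ admissible and $0<|b|\le\epsilon_0|a|$. A \emph{regular family} consists of regular averages $A_j$ with data $a_j,b_j,\gamma_j,\varrho_j$, indexed by a finite set $J\subset\Z$, such that $|a_j|\ge2|a_{j'}|$ and $|b_j|\ge2|b_{j'}|$ whenever $j<j'$.
\end{definition}

\begin{lemma}\label{reduce}
There are $K$ and $\eta$, depending only on $d$, with the following property. For either sign, $(A_j^\pm)_{j\in J}$ is a regular family if $J\subset J_l'$ is finite. The same holds for finite $J\subset J_l''$ after $f$ and $g$ are interchanged.
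\end{lemma}

\begin{proof}
Put $a_j=\pm2^{-j}$ and $b_j=c_la_j^l$. Then $P(a_jt)=b_j\gamma_j(t)$, where the coefficients of $\gamma_j(t)-t^l$ have size at most $\eta$. For $J_l'$ we use the pair $(\gamma_j,\rho)$ on $[\frac12,2]$. For $J_l''$ we substitute $s=\gamma_j(t)$, which exchanges the roles of $a_j$ and $b_j$ and gives the pair $(\gamma_j^{-1},(\rho/\gamma_j')\circ\gamma_j^{-1})$.

If $\gamma(t)=t^\alpha$, then $(\log\gamma')''=(1-\alpha)t^{-2}$, which does not vanish for $\alpha=l$ or $\alpha=1/l$. Moreover, the first three derivatives of $\gamma^{-1}$ at $\gamma(t)$ are polynomials in $1/\gamma'(t)$, $\gamma''(t)$ and $\gamma'''(t)$. By continuity, there is $K=K(d)$ such that both pairs are admissible for all sufficiently small $\eta$. It remains to take $\eta\le\epsilon_0(K)$.
\end{proof}

\subsection{Covariances and paraproducts}
We call $\phi$ a \emph{bump at scale $2^{-k}$} if
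$$|\phi(x)|+2^{-k}|\phi'(x)|\lesssim_L2^k(1+2^k|x|)^{-L}\quad\text{for every }L .$$
In that case $|\phi*f|\lesssim Mf$.

For a regular family, define integers $i_j,k_j$ by $1\le2^{i_j}|a_j|<2$ and $1\le2^{k_j}|b_j|<2$. Both sequences are strictly increasing. A change of variables gives
$$A_j(f,1)=\phi_j*f,\qquad A_j(1,g)=\psi_j*g,$$
where $\phi_j$ and $\psi_j$ are bumps of integral one at scales $2^{-i_j}$ and $2^{-k_j}$. The covariance of the two factors in \eqref{model} is
$$R_j(f,g)=A_j(f,g)-(\phi_j*f)(\psi_j*g).$$
The main estimate says that the covariances are absolutely summable.

\begin{theorem}\label{cov}
For every regular family and all $1<p,q<\infty$,
$$\Big\|\sum_{j\in J}|R_j(f,g)|\Big\|_r\lesssim\|f\|_p\|g\|_q .$$
\end{theorem}

\begin{lemma}\label{para}
Let $(i_j)$ and $(k_j)$ be any finite, strictly increasing sequences of integers. Let $\phi_j$ and $\psi_j$ be bumps at scales $2^{-i_j}$ and $2^{-k_j}$, with $\int\phi_j=0$ and $\int\psi_j=1$. Then for $1<p,q<\infty$,
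$$\Big\|\sum_j(\phi_j*f)(\psi_j*g)\Big\|_r\lesssim\|f\|_p\|g\|_q .$$
\end{lemma}

Theorem \ref{one} is proved in Section \ref{single}, Theorem \ref{cov} in Sections \ref{decay} and \ref{sum}, and Lemma \ref{para} in Section \ref{Ppara}.

\subsection{Proof of Theorems \ref{thmH} and \ref{thmM}}
Theorem \ref{one} handles the exceptional $j$ in \eqref{split}. By Fatou's lemma, it is enough to bound uniformly the contribution of a finite subset $J$ of one class. Lemma \ref{reduce} gives two regular families, one for each sign, with the same $i_j$ and $k_j$. We have
\begin{align*}
(A_j^+-A_j^-)(f,g)={}&R_j^+(f,g)-R_j^-(f,g)\\
&+\big((\phi_j^+-\phi_j^-)*f\big)(\psi_j^+*g)+(\phi_j^-*f)\big((\psi_j^+-\psi_j^-)*g\big).
\end{align*}
Sum over $j\in J$. Theorem \ref{cov} bounds the first two terms, and Lemma \ref{para} bounds each of the last two. This proves Theorem \ref{thmH}.

For $f,g\ge0$, every regular family satisfies
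\begin{equation}\label{maxR}
\sup_jA_j(f,g)\lesssim Mf\,Mg+\sum_j|R_j(f,g)| .
\end{equation}
This proves Theorem \ref{thmM} for finite $p,q$. If an exponent is infinite, bound the supremum by $C\|f\|_\infty Mg$ or $C\|g\|_\infty Mf$ instead. \qed

\begin{remark}
Infinite exponents have to be excluded from Theorem \ref{thmH}. Take $P(t)=t^3$, and let $f,g$ be smoothed indicator functions of $[-1,-3\delta]$ and $[-2\delta,2\delta]$, with $\delta$ small. Then $H_P(f,g)\gtrsim\log\frac1\delta$ on $[-\delta,\delta]$, which rules out $p=\infty$. The intervals $[-2L,2L]$ and $[-L^3,-3L]$, with $L$ large, rule out $q=\infty$ in the same way.
\end{remark}

\section{Treatment of a single scale}\label{single}

\begin{lemma}\label{interval}
Let $h>0$, and let $\beta$ be a $C^1$ function on a bounded interval $I$ with $h\le|1-\beta'|\le2h$. Put $T_I(f,g)(x)=\int_If(x-t)g(x-\beta(t))\,dt$. Then for $1\le p,q\le\infty$,
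$$\|T_I\|_{p,q}\lesssim|I|\,(1+1/h)^{\max(0,\frac1r-1)} .$$
\end{lemma}

\begin{proof}
For $r\ge1$, use the inequalities of Minkowski and H\"older. By (C), it remains to treat $p=q=1$.

Partition $\R$ into intervals $Q$ of length $\ell=(1+h)|I|$. The intervals $I$ and $\beta(I)$ have length at most $2\ell$. Hence the intervals $Q-I$ have bounded overlap, and so do the intervals $Q-\beta(I)$. The map $(x,t)\mapsto(x-t,x-\beta(t))$ is injective, because $t-\beta(t)$ is strictly monotone, and its Jacobian has modulus at least $h$. Therefore
$$\int_Q|T_I(f,g)|^{1/2}\le\Big(\ell\int_Q|T_I(f,g)|\Big)^{1/2}\le\Big(\frac\ell h\,\|f\|_{L^1(Q-I)}\|g\|_{L^1(Q-\beta(I))}\Big)^{1/2}.$$
Summing over $Q$ by Cauchy--Schwarz gives $\|T_I\|_{1,1}\lesssim\ell/h$.
\end{proof}

A dilation reduces a regular average to the case $a=1$, $b=\epsilon$, with $0<|\epsilon|\le\epsilon_0$. Lemma \ref{interval} with $h=\frac23$ then shows that every regular average satisfies
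\begin{equation}\label{trivial}
\|A\|_{p,q}\lesssim1\qquad(1\le p,q\le\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{one}]
By Minkowski's inequality we may assume $r<1$. After a dilation, which replaces $P(t)$ by $\pm2^jP(\pm2^{-j}t)$, it suffices to bound $T_{[-2,2]}$ with $\beta=P$. Let $B=\max_{[-2,2]}|1-P'|$. Since $P'(0)=0$, we have $B\ge1$.

For dyadic $h\le B$, the set $\{t\in[-2,2]:h\le|1-P'(t)|<2h\}$ is a union of $O(d)$ intervals $I$. Lagrange interpolation of $1-P'$ at $d$ equally spaced points of $I$ gives $B\lesssim h|I|^{1-d}$, that is,
\begin{equation}\label{level}
|I|\lesssim(h/B)^{1/(d-1)} .
\end{equation}
Lemma \ref{interval} now yields
$$\|T_{[-2,2]}\|_{p,q}^r\lesssim\sum_{h<1}h^{\frac r{d-1}-(1-r)}+\sum_{1\le h\le B}(h/B)^{\frac r{d-1}}\lesssim1,$$
because $r>\frac{d-1}d$ means exactly that $\frac r{d-1}>1-r$.
\end{proof}

\begin{remark}
Suppose that the real zeros of $1-P'$ have order at most $k-1$, where $k\ge2$. At the finitely many exceptional scales we may then replace \eqref{level} by $|I|\le C_Ph^{1/(k-1)}$. Both theorems follow for $r>\frac{k-1}k$, with a constant depending on $P$. This recovers the refinement in \cite{LX}, including the range $r>\frac12$ for $P(t)=t^d$.
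\end{remark}

\section{The decay estimate}\label{decay}

For a regular family and $m,n\in\Z$, put
$$\cR=\sum_{j\in J}|R_j|,\qquad\cR^{m,n}(f,g)=\sum_{j\in J}\big|R_j(\Delta_{i_j+m}f,\Delta_{k_j+n}g)\big| .$$
For Schwartz functions we have the pointwise bound
\begin{equation}\label{pieces}
\cR(f,g)\le\sum_{m,n\in\Z}\cR^{m,n}(f,g).
\end{equation}
Since $J$ is finite and \eqref{trivial} holds, it suffices to estimate $\cR$ on such functions.

\begin{proposition}\label{L2}
We have $\|\cR^{m,n}\|_{2,2}\lesssim2^{-(|m|+|n|)/65}$.
\end{proposition}

\subsection{A smoothing inequality}
This is the only place where the lower bound on $|(\log\gamma')''|$ is used.

\begin{lemma}\label{smooth}
Let $A$ be a regular average and let $\lambda>0$. Suppose that $g=G'$, where $G$ is smooth, $\|g\|_\infty\le1$ and $\|G\|_\infty\le|b|/\lambda$. Then
$$\|A(f,g)\|_2\lesssim\lambda^{-1/16}\|f\|_2 .$$
\end{lemma}

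\begin{proof}
By dilation, assume that $a=1$ and $b=\epsilon$. The hypotheses are translation invariant, and $A(f,g)(x)$ involves only the values of $f$ within distance $K$ of $x$. It therefore suffices to bound the operator $Tf=\chi A(f,g)$ on $L^2$, where $\chi\in C_c^\infty(\R)$ is a fixed real function equal to $1$ on $[0,1]$. Its kernel is
$$\chi(x)\varrho(x-y)\,g(u(x,y)),\qquad u(x,y)=x-\epsilon\gamma(x-y).$$
Let $z=(x_1,x_2,y_1,y_2)$ and $u_{ik}=u(x_i,y_k)$. Bounding the norm of $T^*T$ by its Hilbert--Schmidt norm, we get
\begin{equation}\label{box}
\|T\|^4\le\int_{\R^4}g(u_{11})\,E\,w\,dz,
\end{equation}
where
$$E=\overline{g(u_{12})}\;\overline{g(u_{21})}\;g(u_{22}),\qquad w=\chi(x_1)^2\chi(x_2)^2\prod_{i,k=1}^2\varrho(x_i-y_k).$$
From now on we work on the support of $w$, where $|z|\lesssim1$.

With $\kappa$ as in \eqref{kappa} and $\kappa_{ik}=\kappa(x_i-y_k)$, we have
$$du_{ik}=\big(1-\epsilon\gamma'(x_i-y_k)\big)\,(dx_i+\epsilon\kappa_{ik}\,dy_k).$$
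Hence the vector field
$$X=\kappa_{22}\,\partial_{y_1}+\kappa_{21}\,\partial_{y_2}-\epsilon\kappa_{12}\kappa_{21}\,\partial_{x_1}-\epsilon\kappa_{21}\kappa_{22}\,\partial_{x_2}$$
annihilates $u_{12}$, $u_{21}$ and $u_{22}$, while
$$Xu_{11}=\epsilon D,\qquad D=\big(1-\epsilon\gamma'(x_1-y_1)\big)(\kappa_{11}\kappa_{22}-\kappa_{12}\kappa_{21}).$$
Consequently
\begin{equation}\label{exact}
D\,g(u_{11})E=\epsilon^{-1}X\big(G(u_{11})E\big).
\end{equation}
The functions $w$ and $D$, and the coefficients of $X$, are bounded in $C^1$ uniformly in $\epsilon$. Moreover,
$$\log\frac{\kappa_{11}\kappa_{22}}{\kappa_{12}\kappa_{21}}=-\int_{x_2}^{x_1}\!\!\int_{y_2}^{y_1}(\log\kappa)''(x-y)\,dy\,dx .$$
Here $x-y\in I$ throughout the rectangle, since this is so at its corners. By \eqref{kappa}, the integrand has constant sign and size at least $1/(2K)$. As $\kappa$ is comparable to $1$, it follows that
\begin{equation}\label{Dlow}
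|D|\gtrsim|x_1-x_2|\,|y_1-y_2| .
\end{equation}

Now insert the identity
$$1=\frac1{1+\lambda D^2}+\frac{\lambda D}{1+\lambda D^2}\,D$$
into \eqref{box}. In the second term, use \eqref{exact} and integrate by parts. Since $|g(u_{11})E|\le1$ and $|\lambda\epsilon^{-1}G(u_{11})E|\le1$, we obtain
$$\|T\|^4\le\int\frac{w\,dz}{1+\lambda D^2}+\int\Big|\operatorname{div}\Big(\frac{D}{1+\lambda D^2}\,wX\Big)\Big|\,dz\lesssim\int_{\operatorname{supp}w}\frac{dz}{1+\lambda D^2}.$$
The last step uses that the derivative of $s/(1+\lambda s^2)$ has modulus at most $1/(1+\lambda s^2)$. Finally, $(1+\lambda D^2)^{-1}\le\lambda^{-1/4}|D|^{-1/2}$, and $\int_{\operatorname{supp}w}|D|^{-1/2}\,dz\lesssim1$ by \eqref{Dlow}. Thus $\|T\|^4\lesssim\lambda^{-1/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{L2}}
Fix $j$ and omit it from the notation. Let $\|f\|_2=\|g\|_2=1$. Put $u=\Delta_{i+m}f$ and $v=\Delta_{k+n}g$, with primitives $U=2^{-i-m}\Delta^-_{i+m}f$ and $V=2^{-k-n}\Delta^-_{k+n}g$. Then $\|u\|_2,\|v\|_2\lesssim1$ and
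$$\|au'\|_2\lesssim2^m,\quad\|U/a\|_2\lesssim2^{-m},\quad\|bv'\|_2\lesssim2^n,\quad\|V/b\|_2\lesssim2^{-n}.$$
We prove three bounds for $\|R(u,v)\|_1$.

First, $R(u,v)(x)$ equals
$$\frac12\iint\big[u(x-at)-u(x-as)\big]\big[v(x-b\gamma(t))-v(x-b\gamma(s))\big]\varrho(t)\varrho(s)\,dt\,ds .$$
Estimating the two brackets in $L^2(dx)$ gives
\begin{equation}\label{b1}
\|R(u,v)\|_1\lesssim\min(1,2^m)\min(1,2^n).
\end{equation}

Second, let $n\ge0$. The operator $(f,g)\mapsto A(\Delta_{i+m}f,\Delta_{k+n}g)$ has norm $O(2^{-n/16})$ on $L^2\times L^\infty$, by Lemma \ref{smooth} with $\lambda=2^n$. It has norm $O(1)$ on $L^2\times L^1$, by \eqref{trivial}. Thus (C) gives $\|A(u,v)\|_1\lesssim2^{-n/32}$. Also $\|\psi*v\|_2=\|\psi'*V\|_2\lesssim2^{-n}$. Hence
\begin{equation}\label{b2}
\|R(u,v)\|_1\lesssim2^{-n/32}\qquad(n\ge0).
\end{equation}

Third, write $u(x-at)=-a^{-1}\partial_t[U(x-at)]$ and integrate by parts in $t$. This gives $\|A(u,v)\|_1\lesssim2^{-m}(1+2^n)$. Also $\|\phi*u\|_2=\|\phi'*U\|_2\lesssim2^{-m}$. Hence
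\begin{equation}\label{b3}
\|R(u,v)\|_1\lesssim2^{-m}(1+2^n).
\end{equation}

By \eqref{b1}--\eqref{b3}, the norm $\|R(u,v)\|_1$ is both $O(2^{-|n|/32})$ and $O(2^{|n|-|m|})$ for all $m,n$. The geometric mean of these bounds, with weights $\frac{64}{65}$ and $\frac1{65}$, is $2^{-(|m|+|n|)/65}$.

To sum over $j$, write $\Delta_k=\Delta_k\widetilde\Delta_k$ with $\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. We get
$$\|\cR^{m,n}(f,g)\|_1\lesssim2^{-(|m|+|n|)/65}\sum_j\|\widetilde\Delta_{i_j+m}f\|_2\,\|\widetilde\Delta_{k_j+n}g\|_2 .$$
The last sum is $O(\|f\|_2\|g\|_2)$ by Cauchy--Schwarz and Plancherel's theorem. \qed

\section{Summation over the regular scales}\label{sum}

Fix a regular family. For nonnegative functions $f_j,g_j$, write $F=(\sum_jf_j^2)^{1/2}$ and $G=(\sum_jg_j^2)^{1/2}$. Let $W(p,q)$ and $N(p)$ be the best constants in
$$\Big\|\sum_jA_j(f_j,g_j)\Big\|_r\le W(p,q)\|F\|_p\|G\|_q,\qquad\Big\|\sup_jA_j(f,g)\Big\|_{p/2}\le N(p)\|f\|_p\|g\|_p,$$
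where also $f,g\ge0$. Both are finite, by \eqref{trivial} and the finiteness of $J$. We have $|R_j(u,v)|\lesssim A_j(|u|,|v|)+Mu\,Mv$. So Cauchy--Schwarz and (A) give, uniformly in $m$ and $n$,
\begin{equation}\label{size}
\|\cR^{m,n}\|_{p,q}\lesssim1+W(p,q)\qquad(1<p,q<\infty).
\end{equation}

\subsection{Two vector-valued inequalities}

\begin{lemma}\label{vector}
Let $1<p,q<\infty$.
\begin{itemize}
\item[(i)] If $\frac1p+\frac1q<1$, then $W(p,q)\lesssim1$.
\item[(ii)] If $\frac2s=1+\frac1p$, then $W(s,s)\lesssim N(p)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the convention $0/0=0$.

(i) Put $u_j=f_j^2/F$ and $v_j=g_j^2/G$, so that $\sum u_j=F$ and $\sum v_j=G$. The arithmetic-geometric mean inequality gives
$$f_j(y)g_j(z)\le u_j(y)G(z)+F(y)v_j(z).$$
Hence $A_j(f_j,g_j)\le A_j(u_j,G)+A_j(F,v_j)$. For $0\le h\in L^{r'}$,
$$\int h\,A_j(u_j,G)=\int u_j(y)\int h(y+a_jt)\,G\big(y+a_jt-b_j\gamma_j(t)\big)\varrho_j(t)\,dt\,dy .$$
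Let $\omega(t)$ be any of $a_jt$, $b_j\gamma_j(t)$ and $a_jt-b_j\gamma_j(t)$. Then $\sup|\omega|\lesssim\inf|\omega'|$ on the domain of $\gamma_j$, and so $\int|\varphi(y\pm\omega(t))|\varrho_j(t)\,dt\lesssim M\varphi(y)$ for every $\varphi$.

Since $\frac1{r'}+\frac1q<1$, we can choose $1<\sigma<r'$ with $\sigma'<q$. H\"older's inequality in $t$ now gives
$$\sum_j\int h\,A_j(u_j,G)\lesssim\int F\,\big(M(h^\sigma)\big)^{1/\sigma}\big(M(G^{\sigma'})\big)^{1/\sigma'}\lesssim\|F\|_p\|h\|_{r'}\|G\|_q .$$
The terms $A_j(F,v_j)$ are treated in the same way, with $p$ and $q$ interchanged. Duality gives (i).

(ii) Normalize $\|F\|_s=\|G\|_s=1$. This time put $u_j=f_j^2/F^{2-s}$ and $v_j=g_j^2/G^{2-s}$, so that $\sum\|u_j\|_1=\sum\|v_j\|_1=1$. By Cauchy--Schwarz in $t$,
$$\sum_jA_j(f_j,g_j)\le\Big(\sup_jA_j(F^{2-s},G^{2-s})\Big)^{1/2}\sum_jA_j(u_j,v_j)^{1/2}.$$
Since $(2-s)p=s$, the first factor has $L^p$ norm at most $N(p)^{1/2}$. By the $L^1\times L^1\to L^{1/2}$ case of \eqref{trivial}, the second factor has $L^1$ norm at most $C\sum_j\|u_j\|_1^{1/2}\|v_j\|_1^{1/2}\le C$. H\"older's inequality bounds the product in $L^{s/2}$.
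\end{proof}

\subsection{Proof of Theorem \ref{cov}}
Fix $1<p<2$, and let $s=\frac{2p}{p+1}$, so that $1<s<p<2$. By \eqref{size} and Lemma \ref{vector}(ii),
$$\|\cR^{m,n}\|_{s,s}\lesssim1+N(p)^{1/2}.$$
Interpolating with Proposition \ref{L2}, we find $c=c(p)>0$ such that
$$\|\cR^{m,n}\|_{p,p}\lesssim2^{-c(|m|+|n|)}\big(1+N(p)^{1/2}\big).$$
Now \eqref{maxR} and \eqref{pieces} give
$$N(p)\lesssim1+\|\cR\|_{p,p}\lesssim1+N(p)^{1/2}.$$
As $N(p)$ is finite, we conclude that $N(p)\lesssim1$. Hence $W(s,s)\lesssim1$ for all $1<s<\frac43$.

Consider the set of points $(\frac1p,\frac1q)\in(0,1)^2$ at which $\|\cR^{m,n}\|_{p,q}\lesssim1$ holds for all $m,n$ and all regular families. It is convex by (C). By \eqref{size} and Lemma \ref{vector}(i), it contains the triangle $\frac1p+\frac1q<1$. We have just shown that it also contains points arbitrarily close to $(1,1)$. It is therefore the whole open square.

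Every point of the open square is a convex combination of a point of the open square and $(\frac12,\frac12)$, with positive weight on the latter. One more interpolation with Proposition \ref{L2} thus gives
$$\|\cR^{m,n}\|_{p,q}\lesssim2^{-c(|m|+|n|)},\qquad c=c(p,q)>0,$$
for all $1<p,q<\infty$. Summing by \eqref{pieces} completes the proof. \qed

\section{Proof of Lemma \ref{para}}\label{Ppara}

We may assume that $f,g$ are Schwartz functions. Since $\int\phi_j=0$, the primitive $\Phi_j(x)=\int_{-\infty}^x\phi_j$ decays rapidly, and $2^{i_j}\Phi_j$ is a bump at scale $2^{-i_j}$. We have
$$\phi_j*\Delta_{i_j+m}f=2^{-m}(2^{-i_j}\phi_j')*\Delta^-_{i_j+m}f=2^{m}(2^{i_j}\Phi_j)*\Delta^+_{i_j+m}f .$$
Convolution with either function in parentheses is dominated by $M$. So (A) yields
\begin{equation}\label{sq}
\big\|(\phi_j*\Delta_{i_j+m}f)_j\big\|_{L^p(\ell^2)}\lesssim2^{-|m|}\|f\|_p .
\end{equation}
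Summing in $m$ gives $\|(\phi_j*f)_j\|_{L^p(\ell^2)}\lesssim\|f\|_p$. The difference between $\psi_j$ and the kernel of $S_{k_j}$ is also a bump of integral zero, so likewise $\|(\psi_j*g-S_{k_j}g)_j\|_{L^q(\ell^2)}\lesssim\|g\|_q$. By Cauchy--Schwarz and H\"older, we may therefore replace $\psi_j*g$ by $S_{k_j}g$ in the lemma.

Fix $m$, and put $\nu_j=i_j+m$, $u_j=\phi_j*\Delta_{\nu_j}f$ and $U=(\sum_j|u_j|^2)^{1/2}$. In view of \eqref{sq}, it suffices to show that
$$\Big\|\sum_ju_j\,S_{k_j}g\Big\|_r\lesssim\|U\|_p\|g\|_q .$$
The sum on the left equals
$$\sum_ju_j\,S_{\min(k_j,\nu_j-3)}g\;+\;\sum_j\sum_{\substack{k\le k_j\\|k-\nu_j|\le2}}u_j\,\Delta_kg\;+\;\sum_kV_k\,\Delta_kg,$$
where $V_k$ is the sum of those $u_j$ for which $\nu_j+3\le k\le k_j$. Let $G=(\sum_k|\Delta_kg|^2)^{1/2}$.

The $j$th term of the first sum has frequencies in $2^{\nu_j-2}\le|\xi|\le2^{\nu_j+2}$. By (B), this sum has $L^r$ norm $O(\|U\,Mg\|_r)$. The second sum is pointwise $O(UG)$. The $k$th term of the third sum has frequencies in $2^{k-2}\le|\xi|\le2^{k+2}$, so by (B) this sum has $L^r$ norm $O(\|G\sup_k|V_k|\|_r)$. By H\"older and (A), it remains to prove that $\|\sup_k|V_k|\|_p\lesssim\|U\|_p$.

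Both $\nu_j$ and $k_j$ increase with $j$. Hence each $V_k$ is a difference of two partial sums $\sum_{\nu_j\le\nu}u_j$. Let $u=\sum_ju_j$. The frequency supports show that
$$\sum_{\nu_j\le\nu}u_j=S_{\nu+1}u-\sum_{\nu<\nu_j\le\nu+2}S_{\nu+1}u_j,$$
and the last sum has at most two terms. Thus $\sup_k|V_k|\lesssim Mu+MU$. Since $\|u\|_p\lesssim\|U\|_p$ by (B), the lemma follows. \qed

\end{document}
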